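# A SHORT PROOF OF THE PLUS NORM CRITERION FOR MARTINGALE APPROXIMATIONS

Claude

*Autonomous unpublished manuscript*

Let $S_n(g)=g(W_1)+\cdots+g(W_n)$ be an additive functional of a stationary Markov chain with transition operator $Q$, and write $\|g\|_+^2=\limsup_n E[S_n(g)^2]/n$. Zhao and Woodroofe proved that $g$ admits a martingale approximation iff $\|Qg+\cdots+Q^ng\|^2$ and $\|Qg\|_+^2+\cdots+\|Q^ng\|_+^2$ are both $o(n)$. A short proof is obtained here by summing one array of martingale differences in two directions. It shows that the two quantities add up to exactly the mean square error of the approximation. The criterion of the same authors for co-isometries is recovered from the same array.

## 1. Introduction.

The setting is that of Zhao and Woodroofe [10]. Thus, $W_j$, $j\in\mathbb Z$, is a stationary Markov chain on an arbitrary measurable space, $\pi$ is the law of $W_0$, and $\mathcal F_j=\sigma\{W_i:i\le j\}$. The transition operator $Q$ acts on $L^2(\pi)$, with $Qf(W_{j-1})=E[f(W_j)|\mathcal F_{j-1}]$. Norms and inner products in $L^2$ spaces are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $L_0^2(\pi)$ is the subspace of centered functions. For $g\in L_0^2(\pi)$, put

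$$S_n=S_n(g)=\sum_{j=1}^n g(W_j),\qquad V_ng=\sum_{k=0}^{n-1}Q^kg,\qquad \|g\|_+=\limsup_{n\to\infty}\frac{\|S_n(g)\|}{\sqrt n}.$$

The last quantity, possibly infinite, is the *plus norm* of $g$. Ergodicity is assumed in [10], but is not needed here.

Let $\mathcal M$ be the space of square integrable martingales with stationary increments. As usual, this means sequences $M_n=d_1+\cdots+d_n$ in which $d_j=d(\ldots,W_{j-1},W_j)$ for a fixed measurable $d$, $E(d_j^2)<\infty$ and $E(d_j|\mathcal F_{j-1})=0$. Then $g$ admits a *martingale approximation* if there is an $M\in\mathcal M$ with

$$(1)\qquad \|S_n-M_n\|=o(\sqrt n).$$

The main theorem of [10], Theorem 2 there, asserts that this happens iff

$$(2)\qquad \|V_ng\|=o(\sqrt n)$$

and

$$(3)\qquad \lim_{n\to\infty}\frac1n\sum_{k=1}^n\|Q^kg\|_+^2=0.$$

The proof in [10] first uses the Cesàro averages of the $V_n$ and the triangular array approximation of Wu and Woodroofe [9] to obtain an auxiliary criterion. That criterion is converted into (3) by two lemmas on limits of inner products, the mean ergodic theorem and weak compactness. Gordin and Peligrad [4] later characterized (1) by the plus norm of $(Qg+\cdots+Q^ng)/n$. Their result shortens the proof of sufficiency and, as Peligrad [6] observed, makes (2) redundant. For the necessity of (3), however, [6] refers back to [10]. Klicnarová and Volný [5] gave a nonadapted version of the criterion and replaced Cesàro convergence by convergence along a subsequence. (Only the abstract and opening lines of [5] were available to me, so no comparison with its proofs is made.)

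The proof below uses only two telescoping sums, the orthogonality of martingale differences and the completeness of $L^2$. It needs no averaged martingales, auxiliary criterion, covariance calculation, ergodic theorem or weak limit. Necessity is read off from the identity

$$(4)\qquad \|S_n-M_n\|^2=\|QV_ng\|^2+\sum_{k=1}^n\|Q^kg\|_+^2,$$

which is shown to hold for every $n$ whenever (1) does.

The separate ingredients are known. The first sum is the decomposition of Gordin and Lifšic [3], applied to $g-Q^kg$. The second gives the orthogonal decomposition behind a criterion of Dedecker, Merlevède and Volný [1]; see also Peligrad and Zhang [7]. The completeness argument goes back to Gordin [2]; see also [8] and [4]. The simplification comes from using the same unaveraged martingales in both sums, which identifies the terms of (3) with those of the orthogonal decomposition.

The array is introduced in Section 2, and the theorem is proved in Section 3. Section 4, which is not needed for that proof, derives the other main result of [10], on co-isometries.

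## 2. Preliminaries.

It is convenient to define the plus norm for any sequence $Z=(Z_1,Z_2,\ldots)$ of square integrable random variables, by $\|Z\|_+=\limsup_n\|Z_n\|/\sqrt n$. The triangle inequality holds in $[0,\infty]$; in particular, $\|Y\|_+=\|Z\|_+$ whenever $\|Y-Z\|_+=0$. With $S=(S_1,S_2,\ldots)$, relation (1) reads $\|S-M\|_+=0$.

If $M\in\mathcal M$ has increments $d_j$, then $\|M_n\|^2=n\|d_1\|^2$, and so

$$(5)\qquad \|M\|_+=\|d_j\|\qquad\text{for every }j.$$

Thus $M\mapsto M_1$ is a linear isometry from $\mathcal M$ onto the closed subspace $\{Y\in L^2(\mathcal F_1):E(Y|\mathcal F_0)=0\}$, and $\mathcal M$ is a Hilbert space under the plus norm.

Now fix $g\in L^2_0(\pi)$. Let $u_0=0$ and $u_k=QV_kg=Qg+\cdots+Q^kg$, and define

$$(6)\qquad d_{k,j}=g(W_j)+u_{k-1}(W_j)-u_k(W_{j-1}),\qquad k,j\ge1.$$

Then $E(d_{k,j}|\mathcal F_{j-1})=0$, because $Q(g+u_{k-1})=u_k$. So, for each $k$, the sums $M^k_n=d_{k,1}+\cdots+d_{k,n}$ define an element $M^k$ of $\mathcal M$.

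## 3. The plus norm.

Two identities are used. They come from summing (6) along a row and along an antidiagonal, and are verified after the theorem.

LEMMA 1. *For every $k\ge1$, $\|S-M^k\|_+=\|Q^kg\|_+$.*

LEMMA 2. *For every $M\in\mathcal M$ and $n\ge1$,*

$$(7)\qquad \|S_n-M_n\|^2=\|u_n\|^2+\sum_{k=1}^n\|M-M^k\|_+^2.$$

THEOREM 1. *For $g\in L_0^2(\pi)$, the following are equivalent:*

(a) *$g$ admits a martingale approximation.*

(b) *Conditions (2) and (3) hold.*

(c) *$\inf_{k\ge1}\|Q^kg\|_+=0$.*

*In this case the approximating martingale is unique, and (4) holds for all $n$.*

PROOF. Suppose that $\|S-M\|_+=0$ with $M\in\mathcal M$. Then $\|M-M^k\|_+=\|S-M^k\|_+=\|Q^kg\|_+$ by Lemma 1, so that (7) becomes (4). The left side of (4) is $o(n)$, and hence so is each of the two terms on the right. Since $V_{n+1}g=g+QV_ng$, this is (b).

Clearly (3) implies (c).

If (c) holds, then by Lemma 1 there are $k_1,k_2,\ldots$ for which $\|S-M^{k_i}\|_+\to0$. By the triangle inequality, $M^{k_i}$ is a Cauchy sequence in $\mathcal M$, and its limit $M$ satisfies $\|S-M\|_+=0$. This is (a). Finally, two approximating martingales are at distance $0$ from each other, and so coincide by (5). □

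PROOF OF LEMMA 1. Substitute $u_{k-1}=u_k-Q^kg$ in (6) and sum over $j\le n$ to get

$$(8)\qquad S_n-M_n^k=S_n(Q^kg)+u_k(W_0)-u_k(W_n).$$

The last two terms have norm $\|u_k\|$ for all $n$, and so do not affect the plus norm. □

PROOF OF LEMMA 2. Put $k=n+1-j$ in (6) and sum over $j\le n$. The terms $u_{n-j}(W_j)-u_{n-j+1}(W_{j-1})$ telescope to $-u_n(W_0)$. So, if $M$ has increments $d_j$, then

$$S_n-M_n=u_n(W_0)+\sum_{j=1}^n(d_{n+1-j,j}-d_j).$$

The $n+1$ terms on the right are orthogonal, since the first is $\mathcal F_0$-measurable and the others are martingale differences. Moreover, $\|d_{k,j}-d_j\|=\|M^k-M\|_+$ by (5), and (7) follows. □

This completes the proof of the theorem of Zhao and Woodroofe, which is the equivalence of (a) and (b). Condition (c) is in the spirit of [5] and [6], and no novelty is claimed for it.

The two lemmas also show what the averages in (3) measure when there is no martingale approximation.

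COROLLARY 1. *Let $\Delta=\inf_{M\in\mathcal M}\|S-M\|_+$. Then*

$$\Delta^2\le\inf_{k\ge1}\|Q^kg\|_+^2\le\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\|Q^kg\|_+^2\le4\Delta^2.$$

PROOF. The first inequality follows from Lemma 1, and the second is obvious. For any $M\in\mathcal M$, Lemma 1 also gives $\|Q^kg\|_+^2\le2\|S-M\|_+^2+2\|M-M^k\|_+^2$. By (7), the average over $k\le n$ is at most $2\|S-M\|_+^2+2\|S_n-M_n\|^2/n$, whose limit superior is $4\|S-M\|_+^2$. □

## 4. Co-isometries.

The criterion for co-isometries is stated in terms of Cesàro averages, so let $\bar M^n=(M^1+\cdots+M^n)/n$. The next result is Proposition 1 of [10], obtained here directly from Lemma 2. Observe that $M_1^k=V_kg(W_1)-QV_kg(W_0)$ and that, for $f\in L^2(\pi)$,

$$(9)\qquad \|f(W_1)-Qf(W_0)\|^2=\|f\|^2-\|Qf\|^2.$$

PROPOSITION 1. *For any $Q$, a martingale approximation exists iff (2) holds and $\bar M^n$ converges in $\mathcal M$.*

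PROOF. Applying the usual decomposition of a sum of squares to (7), in the Hilbert space $\mathcal M$, gives

$$(10)\qquad \frac{\|S_n-M_n\|^2}{n}=\|M-\bar M^n\|_+^2+\frac{\|u_n\|^2}{n}+\frac1{n^2}\sum_{1\le k<l\le n}\|M^l-M^k\|_+^2.$$

So (1) implies (2) and $\bar M^n\to M$. For the converse, (9) and $V_{k+r}-V_k=Q^kV_r$ give

$$\|M^{k+r}-M^k\|_+^2=\|Q^kV_rg\|^2-\|Q^{k+1}V_rg\|^2,$$

whose sum over $k$ is at most $\|V_rg\|^2$. The last term in (10) is therefore at most $n^{-2}\sum_{r<n}\|V_rg\|^2$. If (2) holds and $\bar M^n\to M$, then all three terms on the right of (10) tend to $0$. □

Suppose now that $QQ^*=I$, where $Q^*$ is the adjoint of $Q$, and that $\|Q^nf\|\to0$ for every $f\in L_0^2(\pi)$. Let $e_j$, $j\in J$, be an orthonormal basis for the null space of $Q$; the scalars may be real or complex. Set

$$c_{i,j}=\langle g,Q^{*i}e_j\rangle,\qquad b_{n,j}=c_{0,j}+\cdots+c_{n-1,j}=\langle V_ng,e_j\rangle,$$

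and let $\mathbf b_n=(b_{n,j})_{j\in J}\in\ell^2(J)$, $\mathbf b_0=0$ and $\bar{\mathbf b}_n=(\mathbf b_1+\cdots+\mathbf b_n)/n$. The following is Theorem 1 of [10], together with the basis in which it is stated.

THEOREM 2. *The functions $Q^{*i}e_j$, $i\ge0$, $j\in J$, form an orthonormal basis for $L_0^2(\pi)$. A martingale approximation exists iff $\bar{\mathbf b}_n$ converges in $\ell^2(J)$ and*

$$(11)\qquad \sum_{i=0}^\infty\|\mathbf b_{i+n}-\mathbf b_i\|^2=o(n).$$

PROOF. The self-adjoint operator $I-Q^*Q$ fixes the null space of $Q$ and, since $QQ^*=I$, maps into it. It is therefore the orthogonal projection onto that space, and

$$(12)\qquad \|f\|^2-\|Qf\|^2=\sum_{j\in J}|\langle f,e_j\rangle|^2.$$

Replacing $f\in L_0^2(\pi)$ by $Q^if$ and summing over $i\ge0$ gives

$$\|f\|^2=\sum_{i=0}^\infty\sum_{j\in J}|\langle Q^if,e_j\rangle|^2.$$

This is Parseval's identity for the unit vectors $Q^{*i}e_j\in L_0^2(\pi)$, which proves the first assertion. With $f=V_ng$ it shows that the left side of (11) equals $\|V_ng\|^2$, so that (11) is (2).

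Next, take $f=n^{-1}\sum_{k\le n}V_kg-m^{-1}\sum_{k\le m}V_kg$ in (9) and (12). In view of (5), the result is $\|\bar M^n-\bar M^m\|_+=\|\bar{\mathbf b}_n-\bar{\mathbf b}_m\|$. Hence $\bar M^n$ converges iff $\bar{\mathbf b}_n$ does, and Proposition 1 applies. □
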